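\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\agot}{\mathfrak{a}}
\newcommand{\bgot}{\mathfrak{b}}
\newcommand{\cgot}{\mathfrak{c}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lgot}{\mathfrak{l}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rgot}{\mathfrak{r}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Sr}{{\rm S}}
\newcommand{\U}{{\rm U}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\di}{\partial}
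\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{examples}[thm]{Examples}

\begin{document}

\title{\Large\bf The affine Duflo theorem for solvable Lie algebras\\
and its failure for a centralizer in type $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the center of the affine vertex algebra at the critical level for a
finite-dimensional Lie algebra which need not be reductive. For every solvable Lie algebra
we prove an affine analogue of the Duflo theorem: the center is isomorphic, as a differential
algebra, to its classical counterpart. We also show that there is no such theorem for all
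Lie algebras, or even for all centralizers. The centralizer of a minimal nilpotent element
in type $E_8$ has a symmetric invariant of degree $12$ which is not the symbol of any
Segal--Sugawara vector.
\end{abstract}

\section{Introduction}

Let $\agot$ be a complex Lie algebra of finite dimension. By a theorem of Duflo~\cite{Du},
the center of $\U(\agot)$ is isomorphic to the algebra of invariants $\Sr(\agot)^{\agot}$,
with no restrictions on $\agot$. Both algebras have affine counterparts. These are the
center $\z(\wh\agot)$ of the affine vertex algebra at the critical level, and the algebra
$\bar\z(\wh\agot)$ of $\agot[t]$-invariants in $\Sr(t^{-1}\agot[t^{-1}])$.
Taking symbols gives an inclusion
\begin{equation}\label{incl}
\gr\z(\wh\agot)\subset\bar\z(\wh\agot).
\end{equation}
The symmetrization map does not commute with $\agot[t]$, so there is no formal reason for
\eqref{incl} to be an equality. For simple $\agot$ the equality is the theorem of
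Feigin and Frenkel~\cite{FF, Fr}.

Arakawa and Premet~\cite[Thm~1.4]{AP} proved the equality for the centralizer $\agot=\g^e$ of a
nilpotent element of a simple Lie algebra $\g$, provided that $e$ admits a good generating
system in the sense of Panyushev, Premet and Yakimova~\cite{PPY} and the singular set of
$\agot^*$ has codimension at least two. Molev found explicit generators of $\z(\wh\agot)$ for all
centralizers in type $A$~\cite{M1}, and proved a Feigin--Frenkel theorem for Takiff
algebras~\cite{M2}. In these works $\agot$ is built from a reductive Lie algebra
and $\Sr(\agot)^{\agot}$ is a polynomial algebra. The assumptions of \cite{AP} hold for
minimal nilpotents in all types except $E_8$, where the invariants do not form a polynomial
algebra, as shown by Yakimova~\cite{Y1}. This leaves the question whether the Feigin--Frenkel
theorem, like that of Duflo, is valid for all Lie algebras, or at least for all centralizers.

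We answer this question in two parts. If $\agot$ is an arbitrary solvable Lie algebra, then
\eqref{incl} is an equality, and it comes from an isomorphism of differential algebras
$\bar\z(\wh\agot)\cong\z(\wh\agot)$ (Theorem~\ref{thm:solv}). Nothing is assumed about the
invariants or the singular set. As a corollary, the argument shifts in any direction lift to
commuting elements of $\U(\agot)$ (Corollary~\ref{cor:shift}). In general, however,
\eqref{incl} is a strict inclusion. We prove this for the centralizer of a minimal
nilpotent in type $E_8$ (Theorem~\ref{thm:e8}). Thus the exception in \cite{AP}
cannot be removed.

The proof of the first theorem combines Vergne polarizations \cite[Sec.~1.12]{Di} with
free field realizations of the kind introduced by Wakimoto, Feigin and Frenkel; see \cite{Fr}.
The main point is to show that the resulting central elements have no poles. We change
coordinates in the free fields, following Malikov, Schechtman and Vaintrob~\cite{MSV}, at each
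divisor where the realization degenerates. The obstruction in the second theorem is expressed
through a third order operator which, for reductive Lie algebras, is a multiple of the map
$\mathsf m$ introduced by Yakimova~\cite{Y2}. The relation between the invariants of the
centralizer and those of $E_7$ goes back to \cite[Sec.~4]{PPY} and \cite{Y1}.

\section{Segal--Sugawara vectors}

Equip $\agot$ with the {\em critical form}
\[
\langle X,Y\rangle=-\tfrac12\tr_{\agot}(\ad X\,\ad Y).
\]
We write $X[r]=X t^r$. The affine Lie algebra $\wh\agot=\agot[t,t^{-1}]\oplus\CC\mathbf 1$
has the relations
\[
\big[X[r],Y[s]\big]=[X,Y][r+s]+r\,\de_{r,-s}\langle X,Y\rangle\,\mathbf 1,
\]
with $\mathbf 1$ central. The {\em vacuum module} $V(\agot)$ is induced from the character of
$\agot[t]\oplus\CC\mathbf 1$ which is zero on $\agot[t]$ and takes $\mathbf 1$ to $1$.
It is a vertex algebra with translation operator $T$. Its center is
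$\z(\wh\agot)=V(\agot)^{\agot[t]}$, and elements of the center are called
{\em Segal--Sugawara vectors}. Under the identification
$V(\agot)\cong\U(t^{-1}\agot[t^{-1}])$ they form a commutative subalgebra.

The canonical filtration of the enveloping algebra gives
$\gr V(\agot)=\Sr(t^{-1}\agot[t^{-1}])$. The operator $T$ and the Lie algebra $\agot[t]$ act on this
algebra by derivations, and $\bar\z(\wh\agot)$ denotes the subalgebra of $\agot[t]$-invariants.
We identify $X\in\agot$ with $X[-1]$, so that $\Sr(\agot)^{\agot}\subset\bar\z(\wh\agot)$.
A monomial $X_1[-r_1]\dots X_k[-r_k]$ has {\em degree} $k$, {\em weight} $N=r_1+\dots+r_k$
and {\em order} $N-k$. The algebra $\z(\wh\agot)$ is graded by weight, and
$\bar\z(\wh\agot)$ is graded by both weight and degree.

\begin{thm}\label{thm:solv}
For every solvable Lie algebra $\agot$ there is an algebra isomorphism
\[
\bar\z(\wh\agot)\to\z(\wh\agot)
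\]
which commutes with $T$, preserves the weight, and takes each homogeneous element $F$ to a
vector with symbol $F$. In particular, $\gr\z(\wh\agot)=\bar\z(\wh\agot)$.
\end{thm}

\begin{examples}
The theorem applies to Borel subalgebras and to nilradicals of parabolic subalgebras of any simple
Lie algebra $\g$. It also applies to every centralizer $\g^e$ whose reductive part is abelian,
and so to the centralizers of all distinguished nilpotent elements.
\qed
\end{examples}

Given $\chi\in\agot^*$, the {\em Mishchenko--Fomenko subalgebra}
$\overline\Ac_\chi\subset\Sr(\agot)$ is generated by the shifts $\di_\chi^{\,m}P$ of the homogeneous
invariants $P\in\Sr(\agot)^{\agot}$. Vinberg's problem~\cite{Vi} asks for a commutative subalgebra
of $\U(\agot)$ with the associated graded algebra $\overline\Ac_\chi$.

\begin{cor}\label{cor:shift}
Let $\agot$ be solvable and let $\chi\in\agot^*$ be arbitrary. Then $\U(\agot)$ contains a
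commutative subalgebra $\Ac_\chi$ with $\gr\Ac_\chi\supset\overline\Ac_\chi$.
If $\overline\Ac_\chi$ is freely generated by some of the shifts,
then Vinberg's problem has a solution.
\end{cor}

\begin{proof}
Following Rybnikov~\cite{Ry}, apply the homomorphism $X[r]\mapsto Xz^r+\de_{r,-1}\chi(X)$ to
$\z(\wh\agot)$. Since $T$ becomes $-\di_z$, the coefficients of the images generate a commutative
subalgebra $\Ac_\chi$. Let $P$ be an invariant of degree $k$, and lift it by
Theorem~\ref{thm:solv}. The coefficient of $z^{m-k}$ in the image of the lift has degree
at most $k-m$, with the component $\di_\chi^{\,m}P/m!$ in that degree. For the last claim,
take the subalgebra generated by the lifts of the free generators.
\end{proof}

Now let $e$ be a minimal nilpotent element of the Lie algebra of type $E_8$. Its centralizer is
\begin{equation}\label{cent}
\agot=\s\oplus E\oplus\CC y,
\end{equation}
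where $\s$ has type $E_7$, $E$ is the $56$-dimensional $\s$-module, and $E\oplus\CC y$ is a
Heisenberg ideal with central element $y=e$. Identify $\s^*$ with $\s$ by the invariant
form with $(\al,\al)=2$ for the roots $\al$. If $y\ne0$, then the orbit of a point
$(\xi,w,y)\in\agot^*$ under the Heisenberg group contains a unique point of the
{\em slice} $w=0$. It has the form $(\xi+\mu(w)/y,\,0,\,y)$, where $\mu:E^*\to\s$ is a
quadratic equivariant map. Put $P_2=(\xi,\xi)$ and $T_k=\frac12\tr_E\xi^k$, and introduce
the invariants of $\s$
\[
P_6=\tfrac{7}{16}P_2^3-\tfrac18T_6,\qquad
P_8=\tfrac{9}{20}T_8-\tfrac{183}{80}P_2^4+\tfrac{44}{5}P_2P_6.
\]

\begin{thm}\label{thm:e8}
For the Lie algebra \eqref{cent}, the function
\[
P=y^4\,P_8\big(\xi+\mu(w)/y\big)
\]
is an element of $\Sr(\agot)^{\agot}$ of degree $12$ which is not the symbol of a
Segal--Sugawara vector. The same holds if the critical form is replaced with any other
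invariant symmetric form.
\end{thm}

For minimal nilpotents the critical form agrees with the one used in \cite{AP}. Together
with \cite[Thms~1.4 and 3.2]{AP} this gives the following.

\begin{cor}
Let $\agot$ be the centralizer of a minimal nilpotent element in a simple Lie algebra $\g$.
Then $\gr\z(\wh\agot)=\bar\z(\wh\agot)$ if and only if $\g$ is not of type $E_8$.
\qed
\end{cor}

\section{Proof of Theorem~\ref{thm:solv}}

We will embed a subalgebra of $V(\agot)$ into a free field algebra whose center contains
$\bar\z(\wh\agot)$, and then show that $\bar\z(\wh\agot)$ lies in the image.

For a commutative algebra $A$, let $A_\infty$ be the universal differential algebra generated by
$A$, with the derivation $T$. It is graded by order, that is, by the total number of
applications of $T$. A derivation $\de$ of $A$ gives derivations $\de[k]$ of $A_\infty$ for $k\geqslant0$,
\[
\de[k]\,T^la=l(l-1)\dots(l-k+1)\,T^{l-k}\de a,\qquad a\in A.
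\]
We have $\gr V(\agot)=\Sr(\agot)_\infty$, and $Y[k]$ acts as $\de_Y[k]$, where $\de_Y$ extends $\ad Y$.
If $A$ is a localization of $\Sr(\agot)$, then $A_\infty=A\ot_{\Sr(\agot)}\Sr(\agot)_\infty$, and any
linear map $\eta:\agot\to A_\infty$ extends to a unique derivation $d_\eta$ of $A_\infty$
commuting with $T$. For $k_a\in A_\infty$ and $Y_a\in\agot$ the Leibniz rule gives
\begin{equation}\label{evol}
d_\eta=\sum_{a}\sum_{l\geqslant0}\frac{T^lk_a}{l!}\,\de_{Y_a}[l]
\qquad\text{if}\quad\eta(X)=\sum_ak_a\,[Y_a,X].
\end{equation}
Hence such derivations annihilate all $\agot[t]$-invariants.

\paragraph{Reduction to an ideal.}
Let $\agot$ be solvable, let $\n=[\agot,\agot]$, and let $K$ be the field of fractions of $\Sr(\n)$.
The formula $B(X,Y)=[X,Y]\in K$ defines a skew-symmetric $K$-bilinear form on $K\ot\agot$.
Call a character of $\agot$ {\em inessential} if it vanishes on the radical of $B$, and let
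$\bgot$ be the common kernel of the inessential characters. This is an ideal containing $\n$.
The radical $\rgot$ of the restriction of $B$ to $K\ot\bgot$ contains the radical of $B$.
Let $Z\in\rgot$. Differentiating the identities $B(Z,X)=0$, $X\in\bgot$, in a direction $\zeta\in\n^*$ and
extending by linearity, we get
\begin{equation}\label{diff}
\zeta\big([Z,X]\big)=-B(\di_\zeta Z,X),\qquad X\in K\ot\bgot.
\end{equation}
In particular, $\rgot$ is abelian.

By Lie's theorem, $\bgot$ has a basis $e_1,\dots,e_n$ such that the span $\bgot_k$ of
$e_1,\dots,e_k$ is an ideal of $\agot$ for each $k$. Let $\la_k$ be the character of $\agot$ on
$\bgot_k/\bgot_{k-1}$. Gaussian elimination gives a {\em normal basis}
$b_k\in e_k+K\ot\bgot_{k-1}$. This means that there are disjoint pairs of indices $j'<j$,
with $j$ running over a set $J$, such that the only nonzero values $B(b_i,b_k)$ with $i<k$ are
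\[
\vp_j=B(b_{j'},b_j),\qquad j\in J.
\]
The pairs and the $\vp_j$ do not depend on the normal basis, by the uniqueness in the Bruhat
decomposition. The span $\p$ of the $b_k$ with $k\notin J$ is the sum of the radicals of $B$ on the
subspaces $K\ot\bgot_k$. It is the Vergne polarization: a Lie subalgebra of $K\ot\bgot$ and a maximal
isotropic subspace \cite[Sec.~1.12]{Di}.

The adjoint group of $\agot$ acts diagonally on $K\ot\bgot$, and it takes a normal basis to
a normal basis, up to rescaling by the characters. Therefore it preserves $\p$, and
\begin{equation}\label{semi}
\de_Y\vp_j=(\la_j+\la_{j'})(Y)\,\vp_j,\qquad Y\in\agot.
\end{equation}

\begin{lem}\label{lem:ideal}
We have $\bar\z(\wh\agot)\subset\Sr(\bgot)_\infty$. Every $\agot$-semi-invariant in $K$ is
$\bgot$-invariant, and
\begin{equation}\label{level}
\langle Y,X\rangle=-\tfrac12\sum_{j\in J}(\la_j-\la_{j'})(Y)\,\la_j(X),\qquad Y\in\agot,\quad X\in\bgot.
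\end{equation}
\end{lem}

\begin{proof}
An inessential character has the form $\nu=B(Z,\,\cdot\,)$ with $Z\in K\ot\agot$. By \eqref{evol},
$d_{k\nu}F=0$ for all $F\in\bar\z(\wh\agot)$ and $k\in\Sr(\agot)_\infty$. Taking $k=T^pX$ with $X\ne0$ and
$p$ large, we see that the derivative of $F$ along $\nu$ in each group of variables $T^l\agot$ is zero.
This proves the first claim.

If $\sum k_a\ot Y_a$ is in the radical of $B$, then $\sum k_a\de_{Y_a}=0$. So the character of any
semi-invariant is inessential. In particular, $\la_{j'}=-\la_j$ on $\bgot$. If an index $k$ is not in any
pair, then $b_k\in\rgot$. As $\rgot$ is abelian, $\la_k$ vanishes on $\rgot$ and is
inessential. Now \eqref{level} follows from the formula
$\tr_\agot(\ad Y\,\ad X)=\sum_k\la_k(Y)\la_k(X)$.
\end{proof}

\paragraph{Triangular realizations.}
Fix a vector space decomposition $\bgot=\n\oplus\cgot$, and write $X=X'+X''$ accordingly.
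The ring $\Oc$ will be either $K$ or the local ring $\Sr(\n)_{(f)}$ of an irreducible polynomial $f$.
The Lie algebras
\[
\p_k=(\p+K\ot\bgot_k)\cap(\Oc\ot\bgot),\qquad k=0,\dots,n,
\]
are direct summands of the $\Oc$-module $\Oc\ot\bgot$. The quotient $\p_k/\p_{k-1}$ is free of rank one
for $k\in J$, and is zero otherwise. Choose its generators $u_j\in\p_j$ as follows. For $\Oc=K$
take $u_j=e_j$. For the local ring take
\begin{equation}\label{nj}
u_j\equiv f^{-n_j}e_j\mod \p+K\ot\bgot_{j-1},
\end{equation}
which defines integers $n_j\geqslant0$.

Let $\ga=(\ga_j)_{j\in J}$ be variables and $\di_j=\di/\di\ga_j$. An operator
$D=h+\sum_ja_j\di_j$ with coefficients in $\Oc[[\ga]]$ will be called {\em triangular} if
\[
a_j=c_j(D)\,\ga_j+(\text{a series in the $\ga_k$ with $k>j$}),\qquad c_j(D)\in\CC.
\]
Such operators form a complex Lie algebra $\tgot(\Oc)$. A {\em realization} over $\Oc$ is a homomorphism
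$\pi:\bgot\to\tgot(\Oc)$, $\pi(X)=h_X+\sum_ja_{X,j}\di_j$, with two properties:
\begin{itemize}
\item[(a)] $h_X(0)=X'$ and $c_j(\pi(X))=-\la_j(X)$;
\item[(b)] for each $k\geqslant0$ the $\Oc$-linear map $X\mapsto(a_{X,j}(0))_{j>k}$ on $\Oc\ot\bgot$
is surjective with kernel $\p_k$.
\end{itemize}
A {\em triangular transformation} is the conjugation by an operator on $\Oc[[\ga]]$ which is a substitution
\begin{equation}\label{subst}
\ga_j\mapsto g_j\ga_j+(\text{a series in the $\ga_k$, $k>j$, without constant term}),\qquad g_j\in\Oc^\times,
\end{equation}
followed by the multiplication by an element of $1+(\ga)^2$.

\begin{lem}\label{lem:real}
There is a realization over $\Oc$ with $a_{u_j,j}(0)=1$ for all $j\in J$. Any two realizations are related
by a triangular transformation. The latter is also true over $K[\ve]/(\ve^2)$, and the transformation is
trivial modulo $\ve$ if the realizations agree modulo $\ve$.
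\end{lem}

\begin{proof}
We use the description of formal homogeneous spaces by coinduction \cite{Bl}. Since $\p$ is isotropic,
$X\mapsto X'$ defines an $\Oc$-valued character of $\p_0$. Coinduce it to $\Oc\ot\bgot$. Evaluation at
$\prod_j\exp(x_ju_j)$, with $j$ increasing from left to right, identifies the coinduced module
with $\Oc[[x]]$. The Lie algebra $\bgot$ acts by first order operators satisfying (b). Their vector field parts
preserve the ring $C_j=\Oc[[x_k\,|\,k\geqslant j]]$, which is coinduced from the trivial
$\p_{j-1}$-module.

Consider the $1$-forms over $C_j$ modulo the $dx_k$ with $k>j$. This module of rank one is coinduced from its
fiber $(\p_j/\p_{j-1})^*$, where $\p_{j-1}$ acts by $-\la_j$. As $\la_j$ is a character of the whole of
$\bgot$, the module has a generator $w_j\,dx_j$ with $w_j(0)=1$ on which $\bgot$ acts by $-\la_j$.
In the coordinates $\ga_j=\int_0^{x_j}w_j\,dx_j$ our operators are triangular with
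$c_j=-\la_j$. The difference $h_X(0)-X'$ vanishes on $\p_0$, so it is removed by conjugation with the
exponential of a linear form in $\ga$.

For any realization, the map $\psi\mapsto\big(v\mapsto(\pi(v)\psi)(0)\big)$, $v\in\U(\bgot)$, is an isomorphism from
$\Oc[[\ga]]$ to the coinduced module, due to (b). In the same way, the vector field part of $\pi$ identifies
$\Oc[[\ga]]$ with the coinduced algebra, and $\Oc[[\ga_k\,|\,k\geqslant j]]$ with $C_j$. Hence two realizations are
canonically related by a substitution $\ga_j\mapsto\tilde\ga_j$, which preserves the origin and these subrings,
followed by the multiplication by a series with constant term $1$. This series has no linear terms, since
the values $h_X(0)$ agree. Since the $c_j$ agree, the derivative $\di_j\tilde\ga_j$ is annihilated by a transitive family of
vector fields, and so it is constant. The same argument works over $K[\ve]/(\ve^2)$.
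\end{proof}

From now on $\pi$ and $\pi^f$ denote the realizations constructed in this proof over $K$ and
$\Sr(\n)_{(f)}$, respectively. The subspace $\p$ is stable under the action of dilations on $K$, and $h_X$ depends linearly
on the coinduced character. Hence for $\pi$ the coefficients of the series $a_{X,j}$ are homogeneous of degree $0$,
and those of $h_X$ are homogeneous of degree $1$.

\paragraph{Free fields.}
Put $A=\Oc\ot\Sr(\cgot)$, and write $R$ for this ring in the case $\Oc=K$. Take the tensor product of
the commutative vertex algebra $A_\infty$ and the $\be\ga$-system with
$\be_i(z)\ga_j(w)\sim\de_{ij}/(z-w)$. Allowing power series in $\ga$ as in \cite[Sec.~3]{MSV}, we get a vertex algebra
\[
\Mc_\Oc=A_\infty\ot_\Oc\Oc[[\ga]]\ot\CC[\,T^{k+1}\ga_j,\,T^k\be_j\ |\ j\in J,\ k\geqslant0\,]
\]
with the central subalgebra $A_\infty$. We have $\Mc_\Oc\subset\Mc_K$. The spans of monomials of order at least $p$ form a
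decreasing separated filtration. The algebra $\gr\Mc_\Oc$ is commutative, and we let
\[
\ev:\gr\Mc_\Oc\to A_\infty
\]
be the homomorphism which sends all $T^k\ga_j$ and $T^k\be_j$ to zero.

For $D=h+\sum a_j\di_j\in\tgot(\Oc)$ set $\wh D=h+\sum:\!a_j\be_j\!:$. Let $D'$ be another triangular operator,
with coefficients $a'_j$. The double contraction in the product $\wh D(z)\wh D'(w)$ has the numerator
$-\sum_{j,k}\di_ka_j(z)\,\di_ja'_k(w)$. Only the terms with $j=k$ survive, and they are constants. So by the Wick theorem,
\begin{equation}\label{ope}
\wh D(z)\,\wh D'(w)\sim\frac{\wh{[D,D']}(w)}{z-w}-\frac{\sum_jc_j(D)\,c_j(D')}{(z-w)^2}.
\end{equation}

Let $\theta$ be a triangular transformation. Then $\theta\di_j$ equals $g_j^{-1}\di_j$ plus a function and terms containing
$\di_k$ with $k<j$, and $c_k(\theta\di_j)=0$ for all $k$. By \eqref{ope}, the assignment $\ga_j\mapsto\theta\ga_j$,
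$\be_j\mapsto\wh{\theta\di_j}$ defines an $A_\infty$-linear endomorphism $\wh\theta$ of $\Mc_\Oc$. It preserves the
filtration, and $\ev\circ\gr\wh\theta=\ev$. For a series $a$ the Wick theorem gives
$a_{(-1)}\!:\!a'\be_k\!:\ =\ :\!aa'\be_k\!:-\,T(\di_ka)\,a'$. Applying this formula to the terms of
$\wh D=h+\sum(a_j)_{(-1)}\be_j$ and to their images, we find
\begin{equation}\label{change}
\wh\theta(\wh D)=\wh{\theta D}-\sum_{j\in J}c_j(D)\,\frac{Tg_j}{g_j}.
\end{equation}

The subalgebra $V(\bgot)\subset V(\agot)$ generated by the ideal $\bgot$ is stable under $\agot[t]$.
By \eqref{level} and \eqref{ope}, there is a homomorphism of vertex algebras $\rho:V(\bgot)\to\Mc_K$ with
\begin{equation}\label{rho}
\rho(X)=\wh{\pi(X)}+X''+\frac12\sum_{j\in J}\la_j(X)\,\frac{T\vp_j}{\vp_j},\qquad X\in\bgot.
\end{equation}
It preserves the weight, if $\ga_j$ has weight $0$ and $\be_j$ has weight $1$. It also respects the filtrations by order, and
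$\ev\circ\gr\rho$ is the inclusion of $\Sr(\bgot)_\infty$ into $R_\infty$. In particular, $\rho$ is injective.

\begin{lem}\label{lem:equiv}
For each $Y\in\agot$ there is $D_Y\in\tgot(K)$, with $\wh D_Y$ containing no constant or linear terms in $\ga,\be$,
such that the operators $\sigma_k(Y)=\de_Y[k]+(\wh D_Y)_{(k)}$ satisfy
\[
\sigma_k(Y)\,\rho(v)=\rho\big(Y[k]\,v\big),\qquad v\in V(\bgot),\quad k\geqslant0.
\]
Here $\de_Y[k]$ acts on the coefficients in $R_\infty$.
\end{lem}

\begin{proof}
The map
\[
X\mapsto\pi(X)+\ve\big(\pi([Y,X])-\de_Y\pi(X)-[Y,X'']\big)
\]
is a realization over $K[\ve]/(\ve^2)$. Indeed, it is obtained from $\pi$ by applying automorphisms of the Lie algebra and of
the coefficients and adding a character. Property (a) is immediate, and (b) holds because the subspaces $\p_k$ are
stable under the diagonal action of $Y$. By Lemma~\ref{lem:real} this realization is the conjugate of $\pi$ by an operator
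$1+\ve D_Y$, so that
\[
[D_Y,\pi(X)]+\de_Y\big(\pi(X)+X''\big)=\pi([Y,X]).
\]
The operator $D_Y$ has the required form, except that a priori $c_j(D_Y)\in K$. Take $X=e_j$ and compare the
coefficients of $\di_j$ at $\ga=0$. This gives $c_j(D_Y)=-\la_j(Y)\in\CC$.

Now \eqref{semi} and \eqref{ope} imply $\sigma_0(Y)\rho(X)=\rho([Y,X])$ and $\sigma_k(Y)\rho(X)=0$ for $k\geqslant2$, while
\[
\sigma_1(Y)\rho(X)=\sum_{j\in J}\Big(\tfrac12(\la_j+\la_{j'})(Y)-\la_j(Y)\Big)\la_j(X)=\langle Y,X\rangle
\]
by \eqref{level}. The operators $\sigma_k=\sigma_k(Y)$ annihilate the vacuum and obey the commutator formula
$[\sigma_k,u_{(l)}]=\sum_i\binom ki(\sigma_iu)_{(k+l-i)}$. The lemma follows by induction on the degree of $v$.
\end{proof}

Let $\mathcal N\subset\Mc_K$ be the common kernel of the operators $\sigma_k(Y)-\rho(Y)_{(k)}$ with $Y\in\bgot$ and $k\geqslant0$.
It contains both the image of $\rho$ and the subalgebra $\bar\z(\wh\agot)\subset R_\infty$.

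\begin{lem}\label{lem:inj}
The map $\ev$ is injective on $\gr\mathcal N$.
\end{lem}

\begin{proof}
Denote the variables $\ga_j,\be_j$ by $w_a$. The operator $\sigma_k(Y)-\rho(Y)_{(k)}$ induces the derivation
$\tau_Y[k]$ on $\gr\Mc_K$, where $\tau_Y=\de_Y+\{D_Y-\pi(Y),\,\cdot\,\}$ and operators are replaced by their symbols.
The constant term of $\tau_Yw_a$ is $n_{Y,a}=-\{\ell_Y,w_a\}$, where $\ell_Y$ is the part of $\pi(Y)$ linear in the $w_a$.
We have $\{\ell_X,\ell_Y\}=h_{[X,Y]}(0)=B(X,Y)$, so the matrix $[n_{Y,a}]$ has the maximal rank $2|J|$.

Suppose that $0\ne G\in\gr\mathcal N$ and $\ev G=0$. Let $G_0$ be the component of $G$ of lowest degree in the variables
$T^lw_a$, and let $k$ be the largest $l$ which occurs in $G_0$. The lowest component of the relation $\tau_Y[k]\,G=0$ reads
$\sum_an_{Y,a}\,\di G_0/\di(T^kw_a)=0$. Therefore $G_0$ does not depend on any $T^kw_a$, a contradiction.
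\end{proof}

\paragraph{Behavior at a divisor.}
Fix an irreducible $f\in\Sr(\n)$ and let $\Oc=\Sr(\n)_{(f)}$. The transformation $\theta$ with $\theta\pi=\pi^f$ has
$g_j=f^{-n_j}$ by \eqref{nj}. So \eqref{change} and \eqref{rho} give
\begin{equation}\label{pole}
\wh\theta\rho(X)+\la(X)\,\frac{Tf}{f}\in\Mc_\Oc,\qquad\text{where}\quad
\la=\sum_{j\in J}\big(n_j-\tfrac12\ord_f\vp_j\big)\,\la_j.
\end{equation}
The next two lemmas show that the remaining pole has no effect on invariants. This is where the coefficient $1/2$ in
\eqref{rho} is needed.

\begin{lem}\label{lem:res}
If $Z\in\rgot\cap(\Oc\ot\bgot)$, then $\la(Z)\in f\Oc$.
\end{lem}

\begin{proof}
The operator $\ad Z$ is skew with respect to $B$, and it preserves the lattice $\Oc\ot\bgot$, the flag and all $\p_k$.
For $c\in\Oc/f\Oc$ let $I_c$ be the set of indices $k$ with $\la_k(Z)\equiv c$, and let $\Oc\ot\bgot=\bigoplus_cL_c$ be the
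corresponding spectral decomposition. The summands $L_c$ and $L_{c'}$ are orthogonal unless $c+c'=0$.
Start the Gaussian elimination from the projections of the $e_k$, $k\in I_c$, to $L_c$. It does not mix different
summands, so we may assume that $b_k\in KL_c$ for $k\in I_c$.

Let $c\ne0$. By \eqref{diff}, the reduction of $\ad Z$ modulo $f$ annihilates the radical of the reduction of $B$.
Hence the pairing of $L_{-c}$ with $L_c$ is perfect. Put $Q_c=\p\cap L_c$. Since $\p$ is its own orthogonal
complement, the pairing of $Q_{-c}$ with $L_c/Q_c$ is perfect as well.

Set $N_c=\sum_{j\in J\cap I_c}n_j$. The top exterior power of $L_c$ is generated by the product of the $b_k$ with $k\in I_c$.
By \eqref{nj}, that of $L_c/Q_c$ is generated by $f^{-N_c}\bigwedge_{j\in J\cap I_c}b_j$. Therefore that of $Q_c$ is generated by
$f^{N_c}\bigwedge_{k\in I_c\setminus J}b_k$. The determinant of a perfect pairing is a unit, so
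\[
\sum_{j\in J\cap I_c}\ord_f\vp_j=N_c-N_{-c}.
\]
Thus the residue of $\la(Z)$ modulo $f$ equals $\frac12\sum_{c\ne0}c\,(N_c+N_{-c})=0$.
\end{proof}

Let $d$ be the derivation of $R_\infty$ associated with the map $X\mapsto\la(X)\,Tf/f$ on $\bgot$. It annihilates $K_\infty$
and is locally nilpotent. Its exponential $e^d$ extends to an automorphism of $\Mc_K$ which fixes $\ga,\be$ and
induces the identity on $\gr\Mc_K$.

\begin{lem}\label{lem:reg}
The homomorphism $\wh\theta\,e^d$ takes both $\rho(V(\bgot))$ and $\bar\z(\wh\agot)$ into $\Mc_\Oc$.
\end{lem}

\begin{proof}
We have $e^d\rho(X)=\rho(X)+\la(X)\,Tf/f$, so the first claim follows from \eqref{pole}. For the second, it is enough to show that $d$
preserves the space of $\bgot[t]$-invariants in $A_\infty$.

The product $\bigwedge_{k\notin J}b_k$ does not depend on the normal basis, so it is a semi-invariant of the adjoint group.
The same is then true of the least common denominator $p\in\Sr(\n)$ of its coordinates. Suppose that $f$ is not a semi-invariant.
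Then $f$ does not divide $p$, and $\ord_f\vp_j=0$ for all $j$. Hence the $e_j$ with $j\in J$ span a complement to $\p_0$,
all $n_j$ vanish, and $d=0$.

Now suppose that $f$ is a semi-invariant. It is $\bgot$-invariant by Lemma~\ref{lem:ideal}. As $\la$ is a character,
$d$ commutes with $\bgot[t]$. By Lemma~\ref{lem:res}, the restriction of $\la/f$ to the direct summand
$\rgot\cap(\Oc\ot\bgot)$ extends to an $\Oc$-valued linear form $\nu$ on $\Oc\ot\bgot$. Then
$\la/f-\nu=B(Z,\,\cdot\,)$ on $\bgot$ for some $Z\in K\ot\bgot$. By \eqref{evol} applied to $\bgot$, the derivation $d$ agrees on
invariants with $d_{(Tf)\nu}$, which preserves $A_\infty$.
\end{proof}

\paragraph{Construction of the isomorphism.}
Let $F\in\bar\z(\wh\agot)$ be homogeneous of weight $N$. We claim that $F=\rho(v)$ for some $v\in V(\bgot)$.
Suppose that $v$ has weight $N$ and that $F-\rho(v)$ has order at least $p$. This holds for $v=0$ if $p$ is the order of $F$.
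Let $G\in\gr\mathcal N$ be the component of $F-\rho(v)$ of order $p$.

The element $\ev G\in R_\infty$ does not change if $F-\rho(v)$ is replaced by its image under $\wh\theta\,e^d$.
So by Lemma~\ref{lem:reg} it has no pole along $f$. This holds for every $f$, and $\Sr(\bgot)_\infty$ is a free
$\Sr(\n)$-module. Hence $\ev G\in\Sr(\bgot)_\infty$. Choose $v'\in V(\bgot)$ of weight $N$ with symbol $\ev G$, taking $v'=0$ if $\ev G=0$.
By Lemma~\ref{lem:inj}, $F-\rho(v+v')$ has order at least $p+1$. There are no nonzero polynomials of weight $N$ and order $p>N$,
so the corrections eventually vanish. As the filtration is separated, we arrive at $F=\rho(v)$, and $v$ has symbol $F$.

For $Y\in\agot$ and $k\geqslant0$, Lemma~\ref{lem:equiv} gives $\rho(Y[k]\,v)=\de_Y[k]\,F=0$. Thus $v\in\z(\wh\agot)$.
The map $F\mapsto\rho^{-1}(F)$ is an injective homomorphism of differential algebras
$\bar\z(\wh\agot)\to\z(\wh\agot)$. It is surjective by \eqref{incl} and induction on the degree.
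This proves Theorem~\ref{thm:solv}.

\section{Proof of Theorem~\ref{thm:e8}}

The notation of the previous section will not be used. A lift of $P$ would give a polynomial symmetric tensor on $\agot^*$.
We will find enough of this tensor on the set $y\ne0$ to see that it has a pole at $y=0$.

\paragraph{The invariant $P$.}
Let $\h$ be a Cartan subalgebra of $\s$, $W$ the Weyl group, and $\om\in\h$ the highest weight of $E$.
Then $(\om,\om)=3/2$, so $\om_0=s\om$ is a unit vector for $s=\sqrt{2/3}$. We have
\[
\s=U^*\oplus(\CC\om\oplus\lgot)\oplus U,\qquad E=\CC e_+\oplus U^*\oplus U\oplus\CC e_-,
\]
where $\lgot$ has type $E_6$ and $\dim U=27$. The element $\om_0$ acts on $U\subset\s$ by $s$, and on the summands of $E$ by
$3s/2$, $s/2$, $-s/2$, $-3s/2$. For $\eta\in\lgot$ put $r=(\eta,\eta)$. We use the following standard data.
\begin{itemize}
\item The basic invariants of $E_7$ have degrees $2,6,8,10,12,14,18$, and $-1\in W$. The invariants of $E_6$ of degree less
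than $5$ are polynomials in $r$.
\item We have $\tr(\ad\xi)^2=36P_2$ and $\tr(\ad\xi)^4=24P_2^2$ on $\s$, whereas $\tr_U\eta^2=6r$,
$\tr_U\eta^4=3r^2$ and $\tr_U(z_1z_2z_3)=3(z_1,[z_2,z_3])$ for $z_i\in\lgot$.
\item The Casimir element of $\lgot$ acts by $24$ on $\lgot$ and by $52/3$ on $U$. That of $\s$ has the eigenvalues
$0,56,76$ on $\Sr^2\s$ (the components have dimensions $1,1539,7371$), and $36,72$ on $\Lambda^2\s$
(dimensions $133,8645$).
\end{itemize}
For $\xi=u\om_0+\eta$ we get $T_k=(3su/2)^k+\tr_U(su/2-\eta)^k$. Modulo $O(\eta^5)$ this gives
\[
T_6=\tfrac72u^6+\tfrac52u^4r+\tfrac{15}2u^2r^2,\qquad T_8=\tfrac{61}{12}u^8+\tfrac79u^6r+\tfrac{35}6u^4r^2,
\]
and therefore
\begin{equation}\label{exp}
P_2=u^2+r,\qquad P_6=u^4r+\tfrac38u^2r^2+O(\eta^5),\qquad P_8=u^4r^2+O(\eta^5).
\end{equation}
The subspace $\CC\om\oplus\lgot$ is transversal to the orbit of $u\om_0$ for $u\ne0$. Hence $u^4r^2$ is the leading Taylor term of
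$P_8$ at $u\om_0$ on the whole of $\s$. As $P_8$ vanishes to order four at $\om$, the polynomial $P_8(\xi+x\om)$ has degree at most four
in $x$ for every $\xi\in\s$. A generic vector of $E\cong E^*$ is conjugate to a vector in $\CC e_+\oplus\CC e_-$, because this plane is
transversal to the orbit of $e_++e_-$. So a generic value of $\mu$ is conjugate to a multiple of $\om$.
Thus $P$ is a polynomial, and it is invariant by construction.

\paragraph{A necessary condition.}
For a Lie algebra $\mathfrak q$ with a basis $x_a$ and for $Q\in\Sr(\mathfrak q)$ set
\[
M_Q=\sum_{a,b,c}\frac{\di^3Q}{\di x_a\,\di x_b\,\di x_c}\ot x_ax_bx_c\in\Sr(\mathfrak q)\ot\U(\mathfrak q).
\]
We regard $M_Q$ as a polynomial function on $\mathfrak q^*$ whose values act in any representation. Unless stated otherwise,
this is the adjoint representation. For $\psi\in\mathfrak q^*$ and $Y\in\mathfrak q$ write $\psi_Y=\psi\circ\ad Y$.
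If $H$ is an invariant rational function, then differentiating the identity $\psi([Y,dH])=0$ gives
\begin{equation}\label{hess}
(\Hess H)(\psi_Y,\zeta)=\zeta\big([dH,Y]\big),\qquad\zeta\in\mathfrak q^*.
\end{equation}

\begin{lem}\label{lem:nec}
If $P$ is the symbol of a Segal--Sugawara vector for some invariant form, then there is an invariant
symmetric $2$-form $C$ on $\agot^*$ with polynomial coefficients of degree $8$, such that at every point $\psi$
\begin{equation}\label{main}
C(\psi_Y,\zeta)=\zeta(M_P\,Y),\qquad Y\in\agot,\quad\zeta\in\agot^*.
\end{equation}
Moreover, $C\in\Sr(\agot)\ot\Sr^2\agot$ has height $8$, where $\s$, $E$ and $y$ are given heights $0$, $1$ and $2$.
\end{lem}

\begin{proof}
Every invariant symmetric form on $\agot$ has $E\oplus\CC y$ in its kernel, since $\agot$ is perfect and $E$ is an irreducible symplectic module.
So the center is graded by height, and we may assume that the vector has weight $12$ and height $8$. Write it as
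$\varpi(P+F_1+F_2+\dots)$, where $\varpi$ is the symmetrization map and $F_i$ has order $i$. Each $F_i$ is $\agot$-invariant.

The term $F_1$ has the form $G[-2]$ for an equivariant map $G:\agot^*\to\agot$ of degree $10$. On the slice, the height condition shows that $G$
has an $\s$-component $y^4G_1(\xi)$, a $y$-coordinate $y^3G_2(\xi)$, and no $E$-component. Here $G_1:\s\to\s$ is
equivariant of degree $6$, and $G_2$ is an invariant of degree $7$. Both vanish because $-1\in W$. Hence $F_1=0$.

Next, $F_2=G[-3]+\sum C^{ab}x_a[-2]x_b[-2]$ for a new equivariant map $G$ and an invariant symmetric form $C_0=(C^{ab})$.
For $X\in\agot$ and $x=X[-1]$ we have the identity of formal series
\[
Y[1]\,\varpi(e^x)=\varpi\big((\langle X,Y\rangle+Z)\,e^x\big),\qquad
Z=\frac{\ad x}{1-e^{-\ad x}}\big(e^{-\ad x}\,Y[1]\big)_-,
\]
where the minus sign denotes the projection to $t^{-1}\agot[t^{-1}]$. It follows from the formula for the differential of the exponential map.
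The expansion begins with
\[
Z=\tfrac12\big((\ad X)^2Y\big)[-1]+\tfrac1{12}\big((\ad X)^3Y\big)[-2]+\cdots.
\]
Since powers of linear elements span $\Sr(\agot)$, the component of order one in $\varpi^{-1}(Y[1]\,\varpi(P))$ is $\frac1{12}(M_PY)[-2]$.
Taking this component in the condition that $Y[1]$ annihilates the vector, we obtain
\[
\tfrac1{12}\,\zeta(M_PY)+\zeta\big([Y,G]\big)+2\,C_0(\psi_Y,\zeta)=0.
\]
At a point $\psi$ of the slice with $\xi\in\h$, the value $G(\psi)$ commutes with $\h$, so it lies in $\h\oplus\CC y$ and stabilizes $\psi$.
The conjugates of such points are dense, so $\psi([Y,G])=0$ identically. Differentiating, we get $\zeta([Y,G])=-\psi_Y(\di_\zeta G)$.
On the other hand, equivariance gives $\zeta([Y,G])=-\zeta(\di_{\psi_Y}G)$. Hence the middle term above is the value at $(\psi_Y,\zeta)$
of the symmetric part of $-dG$, and the lemma follows.
\end{proof}

\paragraph{Third derivatives of $P_8$.}
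In this paragraph $\mathfrak q=\s$ and $A=\ad\xi$. For $\xi\in\h$ denote by $m(\xi)$ the eigenvalue of $M_{P_8}$ on $e_+\in E$.
The eigenvalue on $e_-$ is $-m(\xi)$.

\begin{lem}\label{lem:calc}
We have $s\,m=-1920\,u^3r+O(\eta^3)$. In the adjoint representation,
\begin{equation}\label{form}
M_{P_8}=\ad\nabla H+c_1P_2A^3+c_2A^5,\qquad H=h_1P_6+h_2P_2^3,
\end{equation}
where $h_1=48/5$, $h_2=384/5$, $c_1=-1608$ and $c_2=6876/5$.
\end{lem}

\begin{proof}
We first justify the shape of \eqref{form}. It suffices to take $\xi\in\h$. The restriction of $M_{P_8}$ to $\h$ is a $W$-equivariant operator of odd
degree in $\xi$, so it is zero. The eigenvalue on a root vector $e_\al$ is a polynomial of degree $5$, odd under the reflection in $\al$ and invariant under
the stabilizer of $\al$, which has type $D_6$. Such polynomials form a space of dimension four. It has the basis
$\al(\nabla P_6)$, $\al P_2^2$, $\al^3P_2$, $\al^5$. Indeed, for a root $\al$ of $\lgot$ we have
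$\al(\nabla P_6)/\al=2u^4+\frac32u^2r+O(\eta^3)$, which is not proportional to $P_2^2$ on the wall $\al=0$.
As all roots are conjugate, \eqref{form} holds with some constants. In the same way,
\[
M_{P_6}=b\,P_2A+c\,A^3.
\]

Let $x_a$ be an orthonormal basis of $\lgot$. In a representation with Casimir eigenvalue $\kappa$ we have
$\sum x_a\eta\,x_a=(\kappa-12)\eta$, and therefore $M_{r^2}=8(3\kappa-12)\eta$. So at $\xi=u\om_0+\eta$, modulo $O(\eta^2)$, the
operator $M_{P_8}$ acts as $480u^4\eta$ on $\lgot$ and as $320u^4\eta$ on $U$. Comparison with \eqref{form} gives
\begin{equation}\label{three}
2h_1+6h_2=480,\qquad 6h_2+\tfrac23c_1+\tfrac49c_2=0,\qquad 2h_1+6h_2+2c_1+\tfrac{20}9c_2=320.
\end{equation}

To get a fourth equation we apply the Laplace operator $\Delta$ of $\s$. For an invariant $Q$ and $v\in U$, $\bar v\in U^*$, relation \eqref{hess} gives
$Q(\xi+v+\bar v)=Q(\xi)+(\bar v,Z_Qv)$ up to terms of degree at least four in $v,\bar v$, where $Z_Q=(\ad\nabla Q)A^{-1}$ on $U$.
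By \eqref{exp},
\begin{equation}\label{zq}
Z_{P_6}=\tfrac2s\,u^3\eta+u^2(4r-3\eta^2)+O(\eta^3),\qquad Z_{P_8}=\tfrac4s\,u^3r\,\eta+O(\eta^4).
\end{equation}
Since $\dim\lgot=78$, the lowest terms in $\eta$ of the invariants $\Delta P_6$ and $\Delta P_8$ are $156u^4$ and $320u^4r$. Thus
$\Delta P_6=156P_2^2$ and $\Delta P_8=320P_6$.

Now we find $b$. Let $z,z'\in\lgot$ and $x\in\CC\om\oplus\lgot$. Apply to $z$ the sum of the six products of $\ad x$, $\ad v$, $\ad\bar v$ in all orders.
The pairing of the result with $z'$ is $(\bar v,N(x)v)$, where
\[
N(x)=x\,[z,z']+[z,z']\,x+3z'xz-3zxz'
\]
as an operator on $U$. So the derivatives involving $U\oplus U^*$ contribute $\sum_x\tr_U\big(\di_xZ_{P_6}\,N(x)\big)$ to $(z',M_{P_6}z)$,
with $x$ running over $\om_0$ and the $x_a$. The terms of $(z',M_{P_6}z)$ linear in $\eta$ are the following multiples of $u^2(\eta,[z,z'])$:
\[
\begin{array}{l|l}
\text{source}&\text{coefficient}\\ \hline
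\frac38u^2r^2\text{ in }P_6&\frac38\cdot480=180\rule{0pt}{2.6ex}\\[2pt]
4u^2r\text{ in }Z_{P_6},\quad x=x_a&8\cdot30=240\\[2pt]
-3u^2\eta^2\text{ in }Z_{P_6},\quad x=x_a&-3\,\big(12(\frac{52}3+\frac{16}3)-36\cdot\frac{16}3\big)=-240\\[2pt]
\frac2su^3\eta\text{ in }Z_{P_6},\quad x=\om_0&\frac6s\cdot(-s)\cdot6=-36
\end{array}
\]
Hence $b=144$. The formula for $\tr A^4$ implies $\tr(M_Q\ad Y)=24\,\di_Y\Delta Q$ for any $Q$. For $Q=P_6$ this reads
$36b+24c=24\cdot4\cdot156$, and so $c=408$.

Consider the operator $\Phi(Z)=\sum_i\ad y_i\,Z\,\ad y_i$ on ${\rm End}\,\s$, where the $y_i$ form an orthonormal basis of $\s$.
It equals $36-\kappa/2$ on a component with Casimir eigenvalue $\kappa$. Thus $\Phi(1)=36$, $\Phi(A)=18A$, and $\Phi(A^3)$ takes values in $\ad\s$,
so that it is a multiple of $P_2A$. Furthermore, $A^2=\Phi(\xi\ot\xi)$, and $(\Phi+2)(\Phi-8)$ maps symmetric operators to scalars. Hence
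$\Phi(A^2)-6A^2-16\,\xi\ot\xi$ is a multiple of $P_2$. Modulo multiples of $P_2A$ we find
\[
\Delta A^5=2\sum_{i+j+k=3}A^i\,\Phi(A^j)\,A^k\equiv2\,(4\cdot36+3\cdot18+2\cdot6)A^3=420A^3,
\]
while $\Delta(P_2A^3)\equiv(266+12)A^3$ and $\Delta\ad\nabla H\equiv0$. The relation $\Delta M_{P_8}=320M_{P_6}$ now gives
\[
278\,c_1+420\,c_2=320\cdot408.
\]
Together with \eqref{three} this determines the constants as stated.

Finally, $e_+$ is annihilated by $\lgot$ and $U$. Modulo $O(\eta^3)$, only the products $v\,x_a\bar v$ contribute to $m$, and
$v\,x_a\bar v\,e_+=-(\bar v,x_av)\,e_+$. Therefore, by \eqref{zq},
\[
m=-\sum_a\tr_U\big(x_a\,\di_{x_a}Z_{P_8}\big)+O(\eta^3)=-\tfrac4s\cdot6\cdot(78+2)\,u^3r+O(\eta^3).\qedhere
\]
\end{proof}

\paragraph{Restriction to the slice.}
Suppose that a form $C$ as in Lemma~\ref{lem:nec} exists. By the height condition, its restriction to the subspace $\xi\in\h$, $w=0$ is
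\begin{equation}\label{slice}
y^4\Big(C_\h+2\,\theta\,\frac{dy}y+g\,\frac{dy^2}{y^2}\Big),
\end{equation}
where the symmetric $2$-form $C_\h$, the $1$-form $\theta$ and the function $g$ on $\h$ are polynomial, $W$-invariant and of total degree $6$.
Invariant $1$-forms are generated over the invariants by the differentials of the basic invariants~\cite{So}. Hence
$\theta=\theta_1\,dP_6+\theta_2\,d(P_2^3)$ with constants $\theta_1,\theta_2$.

Restrict $C$ to the subspace $w=0$, $y=1$, which is a copy of $\s$, and subtract $\Hess H$. Call the result $C'$.
By \eqref{hess}, \eqref{main} and \eqref{form}, for $\xi\in\h$ the value $C'(e_\al,e_{-\al})$ equals $c_1P_2\al^2+c_2\al^4$ up to a constant factor.
At the points of the wall $\al=0$ the form $C'$ is invariant under the corresponding subalgebra $\mathfrak{sl}_2$, and so $C'(\al,\al)=0$ there.

Write the restriction of $C'$ to $\h$ as a combination of the products $dP_i\,dP_j$ of differentials of basic invariants.
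The coefficients are invariant rational functions which are regular outside the walls. Near a generic point of a wall, $\al^2$ and the coordinates along
the wall are local coordinates on $\h/W$. The coefficient of $(d\al)^2$ in $C'$ is even in $\al$ and vanishes on the wall, so it is divisible by $\al^2$.
The mixed coefficients are odd in $\al$. Hence our rational functions have no poles along the walls either, and they are polynomials.
In total degree $6$ this leaves only the multiples of $P_2\,(dP_2)^2$. Thus for some constant $h_3$,
\begin{equation}\label{ch}
C_\h=h_1\Hess P_6+6h_2\,P_2^2\,(d\xi,d\xi)-h_3\,P_2\,(\xi,d\xi)^2.
\end{equation}

\paragraph{The divisor $y=0$.}
The centralizer of $\h\cap\lgot$ in $\agot$ is $\agot_0=\h\oplus\CC e_+\oplus\CC e_-\oplus\CC y$.
Regard $\agot_0^*$ as the fixed subspace of $\h\cap\lgot$ in $\agot^*$, with coordinates $\eta,u_0,w_+,w_-,y$.
After rescaling $w_+$, the projection to the slice sends a point with $y\ne0$ to $(u\om_0+\eta,\,0,\,y)$, where
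\[
u=u_0+w_+w_-/y.
\]
The fibers of this projection are the orbits of the Heisenberg group generated by $e_+$ and $e_-$.

At the points of the slice we have $M_P\,e_\pm=\pm y^4m\,e_\pm$, because a product with a factor from $E\oplus\CC y$ maps $E$ into $\CC y$, while $M_P$
commutes with $\h$. At the same points, $[du,e_\pm]=\pm e_\pm/s$. By \eqref{hess} and \eqref{main}, the tangent spaces to the fibers lie in the kernel
of the form $C-s\,y^4m\Hess u$ on $\agot_0^*$, where $m=m(u\om_0+\eta)$. This form is invariant under the Heisenberg group, so it is the pullback of its
restriction \eqref{slice} to the slice.

Now restrict to the affine subspace $u_0=0$, $w_-=1$. There $u=w_+/y$ and $\Hess u=-2\,du\,dy/y$. We conclude that the form
\[
C=y^4\Big(C_\h+2\,(\theta-s\,m\,du)\,\frac{dy}y+g\,\frac{dy^2}{y^2}\Big)
\]
has polynomial coefficients in the coordinates $\eta,w_+,y$. Consider the vector fields
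\[
\zeta_1=u\di_u,\qquad\zeta_2=u\di_u-2\,\eta\di_\eta,\qquad\zeta_0=y\di_y-u\di_u,
\]
written in the coordinates $\eta,u,y$, where $\eta\di_\eta$ is the Euler field. In the coordinates $\eta,w_+,y$ they are all polynomial, and $\zeta_0$ is divisible by $y$.

Since $C(\zeta_1,\zeta_1)$ has no pole at $y=0$, the polynomial $C_\h(\zeta_1,\zeta_1)$ has degree at most $4$ in $u$. By \eqref{ch}, this forces $h_3=6h_2$.
Since $C(\zeta_0,\zeta_i)$ is divisible by $y$, the polynomials
\begin{equation}\label{final}
C_\h(\zeta_1,\zeta_i)-\theta(\zeta_i)+s\,m\,u,\qquad i=1,2,
\end{equation}
have degree at most $3$ in $u$. For $i=1$ the coefficient of $u^6$ shows that $\theta_2=0$.
For $i=2$ we then have $\theta(\zeta_2)=O(\eta^4)$, because $\zeta_2$ annihilates $u^4r$. Also, by \eqref{exp} and \eqref{ch},
\[
C_\h(\zeta_1,\zeta_2)=(18h_2-4h_1)\,u^4r+O(\eta^3).
\]
By Lemma~\ref{lem:calc}, the coefficient of $u^4r$ in \eqref{final} for $i=2$ is therefore
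\[
18\cdot\tfrac{384}5-4\cdot\tfrac{48}5-1920=-576\ne0.
\]
This contradicts the bound on the degree. Hence the form $C$ does not exist, and Theorem~\ref{thm:e8} follows from Lemma~\ref{lem:nec}.

\begin{thebibliography}{99}

\bibitem{AP}
T. Arakawa and A. Premet, {\it Quantizing Mishchenko--Fomenko subalgebras for centralizers via affine $W$-algebras},
Trans. Moscow Math. Soc. {\bf 78} (2017), 217--234.

\bibitem{Bl}
R. J. Blattner, {\it Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. {\bf 144} (1969), 457--474.

\bibitem{Di}
J. Dixmier, {\it Enveloping algebras}, Graduate Studies in Mathematics 11, AMS, 1996.

\bibitem{Du}
M. Duflo, {\it Op\'erateurs diff\'erentiels bi-invariants sur un groupe de Lie},
Ann. Sci. \'Ecole Norm. Sup. {\bf 10} (1977), 265--288.

\bibitem{FF}
B. Feigin and E. Frenkel, {\it Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras},
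Int. J. Mod. Phys. A {\bf 7}, Suppl. 1A (1992), 197--215.

\bibitem{Fr}
E. Frenkel, {\it Langlands correspondence for loop groups}, Cambridge University Press, 2007.

\bibitem{MSV}
F. Malikov, V. Schechtman and A. Vaintrob, {\it Chiral de Rham complex}, Comm. Math. Phys. {\bf 204} (1999), 439--473.

\bibitem{M1}
A. I. Molev, {\it Center at the critical level for centralizers in type $A$}, arXiv:1904.12520.

\bibitem{M2}
A. I. Molev, {\it Casimir elements and Sugawara operators for Takiff algebras}, arXiv:2004.02515.

\bibitem{PPY}
D. Panyushev, A. Premet and O. Yakimova, {\it On symmetric invariants of centralisers in reductive Lie algebras},
J. Algebra {\bf 313} (2007), 343--391.

\bibitem{Ry}
L. G. Rybnikov, {\it The shift of invariants method and the Gaudin model}, Funct. Anal. Appl. {\bf 40} (2006), 188--199.

\bibitem{So}
L. Solomon, {\it Invariants of finite reflection groups}, Nagoya Math. J. {\bf 22} (1963), 57--64.

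\bibitem{Vi}
E. B. Vinberg, {\it On certain commutative subalgebras of a universal enveloping algebra}, Math. USSR-Izv. {\bf 36} (1991), 1--22.

\bibitem{Y1}
O. Yakimova, {\it A counterexample to Premet's and Joseph's conjectures}, Bull. London Math. Soc. {\bf 39} (2007), 749--754.

\bibitem{Y2}
O. Yakimova, {\it Symmetrisation and the Feigin--Frenkel centre}, arXiv:1910.10204.

\end{thebibliography}

\end{document}
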